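# Gelfand–Zetlin bases for all unitary lowest weight representations of 𝔅(∞,∞)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoilova and Van der Jeugt constructed the Fock representations $V(p)$ of the Lie superalgebra $\mathfrak B(\infty,\infty)$ on a basis of stable patterns. We classify all unitary lowest weight representations of this algebra, for every ordering of the modes. For each one we give a basis of stable patterns, the action of every creation and annihilation operator, and the inner product. The same formulas give weight bases for the oscillator modules of $\mathfrak{osp}(2m+1|2n)$, with no stable range assumption.

## 1. Introduction

Number the *modes* $j=1,2,\dots$. Each is bosonic ($\sigma_j=1$, $\langle j\rangle=1$) or fermionic ($\sigma_j=-1$, $\langle j\rangle=0$), with infinitely many of each kind. By [SV19], $\mathfrak B=\mathfrak B(\infty,\infty)$ is generated by elements $c_j^\pm$ of parity $\langle j\rangle$, subject to

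$$[\![[\![c_j^\xi,c_k^\eta]\!],c_l^\epsilon]\!]=2\epsilon^{\langle l\rangle}\big(\delta_{kl}\delta_{\epsilon,-\eta}\,c_j^\xi-(-1)^{\langle k\rangle\langle l\rangle}\delta_{jl}\delta_{\epsilon,-\xi}\,c_k^\eta\big).\tag{1}$$

The first $N$ modes generate $\mathfrak B_N\cong\mathfrak{osp}(2m+1|2n)$, where $m$ of them are fermionic and $n$ are bosonic. The elements $E_{jk}=\frac12[\![c_j^+,c_k^-]\!]$ are matrix units of $\mathfrak{gl}(\infty|\infty)$. Put $h_j=E_{jj}$.

A module is *unitary* if it has a positive definite Hermitian form with $(c_j^+)^\dagger=c_j^-$. Let $\prec$ be any total order on the modes. A *$\prec$-lowest weight module* is generated by a joint eigenvector of the $h_j$ that is killed by all $c_j^-$ and by all $E_{jk}$ with $j\prec k$. By the usual contravariant form argument, a unitary lowest weight module is irreducible and is determined by its lowest weight.

### Previous results

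- The main theorem of [SV19] gives a pattern basis and explicit action for the Fock modules $V(p)$, whose lowest weight is $h_j=\sigma_jp/2$. It builds on the finite rank case [SV15]. Other bases of paraboson Fock spaces appear in [BDV]. All these modules have a one-dimensional vacuum space.
- For modules with a degenerate vacuum, Howe duality gives realizations and characters [CZ, CKW, Sa]. Kwon [Kw] describes the crystals of their $q$-analogues by tableaux. Kim and Lee [KL] study iterated orthogonal Pieri algebras in a stable range.
- Lam and Zhang [LZ] classify the unitarizable quasi-finite highest weight modules of the related superalgebras $\widehat{\mathfrak{gl}}_{\infty|\infty}$, $\widehat{\mathcal C}$ and $\widehat{\mathcal D}$, for one fixed Borel subalgebra. Unitarity in finite rank is treated in [FN, Ja].
- Molev [Mo] gives weight bases with explicit action for the finite-dimensional modules of the Lie algebras $\mathfrak o_N$ and $\mathfrak{sp}_{2n}$.

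To my knowledge, no basis with an explicit action was known for the general unitary lowest weight module of $\mathfrak B$, or for the general oscillator module of $\mathfrak{osp}(2m+1|2n)$.

### What is new

Theorem 1 constructs irreducible unitary modules $V(p,\tau)$ by explicit formulas on stable patterns. Theorem 2 determines all unitary lowest weights, for every order $\prec$, and shows that every corresponding nontrivial module is some $V(p,\tau)$. The Fock module is the case where $\tau$ is empty.

Our basis differs from that of [SV19] even in the Fock case. Like Molev's bases, it is not orthogonal in general. Its Gram matrix is block diagonal, and we give its inverse explicitly.

The method combines Green's ansatz with the description of highest vectors by their leading terms [PRV, EV]. The Casimir recursion is in the spirit of [ABRR], and its solutions are step operators of the kind found in [Mo, AM]. Two further points make the method work here. The spaces of leading terms have very simple bases (Lemma 4). Also, only half-integral weights occur, so no denominator ever vanishes.

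## 2. Results

Fix an integer $p\ge1$. Put $r=\lfloor p/2\rfloor$, $R=\lceil p/2\rceil$, and $a'=p+1-a$ for $1\le a\le p$.

Let $\mathfrak g=\mathfrak{so}_p$ be spanned by the matrices $F_{ab}=e_{ab}-e_{b'a'}$. Those with $a<b$ span $\mathfrak n^+$, and those with $a>b$ span $\mathfrak n^-$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard orthonormal weights. Put $\varepsilon_{a'}=-\varepsilon_a$, so that $\varepsilon_{r+1}=0$ for odd $p$. As usual $\rho_i=p/2-i$.

Let $\mathcal D$ be the set of dominant weights in $(\mathbb Z+\frac12)^r$, and put $\varpi=(\frac12,\dots,\frac12)$. Define

$$\ell_i(\lambda)=\lambda_i+\tfrac{p+1}2-i,\qquad \ell_{i'}(\lambda)=1-\ell_i(\lambda)\qquad(i\le r),$$

and $\ell_{r+1}(\lambda)=0$ for odd $p$. For $\lambda\in\mathcal D$ these $p$ numbers are **pairwise distinct**, by dominance and because $\lambda_r\neq0$.

### 2.1 Polynomials for one mode

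Let $\mathcal F$ be the polynomial algebra (if $\sigma=1$) or the exterior algebra (if $\sigma=-1$) on $x_1,\dots,x_p$. Write $\partial_a$ for the left derivatives. Give $\mathcal F$ the inner product with $\|1\|=1$ and $x_a^\dagger=\partial_a$. The element $F_{ab}$ acts by

$$L_{ab}=x_a\partial_b-x_{b'}\partial_{a'}.$$

For $\mu,\lambda\in\mathcal D$ put $\delta=\lambda-\mu$, $\delta_i^\pm=\max(\pm\delta_i,0)$ and $x^\delta=\prod_{i=1}^r x_i^{\delta_i^+}x_{i'}^{\delta_i^-}$. Let $\iota\in\{0,1\}$ for odd $p$, and $\iota=0$ for even $p$. We define a set $\mathcal B(\mu,\lambda)\subset\mathcal F$ and write $P(\mu,\lambda)$ for its span.

**Bosonic mode.** Put $t_i=x_ix_{i'}$ for $i\le r$. For odd $p$ also put $t_{r+1}=x_{r+1}^2/2$ and $\mu_{r+1}=\lambda_{r+1}=\frac12$. Let $s_i=t_1+\dots+t_i$. Then $\mathcal B(\mu,\lambda)$ consists of the polynomials

$$x^\delta x_{r+1}^\iota s_1^{k_1}\cdots s_R^{k_R},\qquad k_i\le\min(\mu_i,\lambda_i)-\max(|\mu_{i+1}|,|\lambda_{i+1}|)\quad(i<R),\tag{2}$$

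with all $k_i\in\mathbb Z_{\ge0}$.

**Fermionic mode.** The set is empty unless all $|\delta_i|\le1$. Put $t_i=\operatorname{sgn}(\mu_i)x_ix_{i'}$. Partition $\{i\le r:\delta_i=0\}$ into blocks $I$ according to the value of $|\mu_i|$. Then $\mathcal B(\mu,\lambda)$ consists of the elements

$$x^\delta x_{r+1}^\iota\prod_I\mathsf e_{k_I}(t_i:i\in I),\qquad 0\le k_I\le|I|,\tag{3}$$

where $\mathsf e_k$ is the elementary symmetric polynomial.

The coordinates of an element $x^\delta x_{r+1}^\iota f(t)$ of $P(\mu,\lambda)$ can be read off directly. The coefficient of (2) is

$$\prod_i\frac{(\partial_{t_i}-\partial_{t_{i+1}})^{k_i}}{k_i!}\,f\,\Big|_{t=0},\qquad \partial_{t_{R+1}}:=0.$$

The coefficient of (3) is that of the monomial formed by the first $k_I$ variables of each block.

### 2.2 Operators for one mode

Define a row, a column and a $2\times2$ matrix of operators on $\mathcal F$:

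$$\psi_c=(x_c,\,-\sigma\partial_{c'}),\qquad\psi_c^*=\begin{pmatrix}\partial_c\\x_{c'}\end{pmatrix},\qquad M_c(z)=1+z^{-1}\psi_c^*\psi_c .$$

Given $\lambda,\nu\in\mathcal D$ and indices $a,b$, put $\xi_c=\ell_a(\lambda)-\ell_c(\lambda)$ and $\zeta_c=\ell_{b'}(\nu)-\ell_{c'}(\nu)$. Define

$$\big(X_a^+(\lambda),\,-\sigma X_a^-(\lambda)\big)=\psi_aM_{a-1}(\xi_{a-1})\cdots M_1(\xi_1),$$

$$\begin{pmatrix}Y_b^-(\nu)\\Y_b^+(\nu)\end{pmatrix}=M_1(\zeta_1)\cdots M_{b-1}(\zeta_{b-1})\psi_b^*,\qquad T_{ab}(\lambda,\nu)=\sum_{c\le\min(a,b)}A_{ac}B_{cb}.$$

Here $A_{aa}=B_{bb}=1$, and

$$A_{ac}=\xi_c^{-1}\psi_aM_{a-1}(\xi_{a-1})\cdots M_{c+1}(\xi_{c+1})\psi_c^*\qquad(c<a),$$

$$B_{cb}=\zeta_c^{-1}\psi_cM_{c+1}(\zeta_{c+1})\cdots M_{b-1}(\zeta_{b-1})\psi_b^*\qquad(c<b).$$

All denominators are nonzero because the $\ell_c$ are distinct.

### 2.3 Patterns

A *seed* is the weight $\varpi$ or, for even $p$, also $\varpi-\varepsilon_r$. A *pattern* $|\lambda;v\rangle$ consists of weights $\lambda^0,\lambda^1,\ldots\in\mathcal D$, with $\lambda^0$ a seed, and a formal product

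$$v=v_1v_2\cdots,\qquad v_j\in\mathcal B(\lambda^{j-1},\lambda^j).$$

Here $v_j$ is written in the variables $x_{j1},\dots,x_{jp}$ of mode $j$, with $\sigma=\sigma_j$. Equivalently, a pattern is an array whose rows are alternately the weights $\lambda^j$ and the integers $(k,\iota)$ in (2) or (3).

We extend the symbol multilinearly in the $v_j$. A superscript $(j)$ means that an operator acts in mode $j$. Variables of different modes supercommute, so odd operators pass earlier factors with the usual signs.

A *tail* is a sequence $\tau=(\varnothing=\kappa^0\subset\kappa^1\subset\cdots)$ of partitions with at most $r$ rows. We require $\kappa^j/\kappa^{j-1}$ to be a horizontal strip for bosonic $j$ and a vertical strip for fermionic $j$. Its *ground pattern* has $\lambda^j=\kappa^j+\varpi$ and $v_j=v_j^\tau:=x^{\kappa^j-\kappa^{j-1}}$.

Let $V(p,\tau)$ be the vector space whose basis is the set of patterns that agree with the ground pattern for all large $j$. For such a pattern put

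$$\Pi(v)=\prod_{j\text{ fermionic}}(-1)^{\deg v_j-\deg v_j^\tau}.$$

Put $g_p=1$ for odd $p$ and $g_p=\sqrt2$ for even $p$. Put $\sigma_j^+=1$ and $\sigma_j^-=\sigma_j$.

**Theorem 1.** *Let $p\ge1$ and let $\tau$ be a tail.*

**(a)** *The following formula makes $V(p,\tau)$ an irreducible unitary $\mathfrak B$-module:*

$$c_j^\pm|\lambda;v\rangle=g_p\sigma_j^\pm\Pi(v)\sum_{a_1,\dots,a_{j-1}}\Big|\tilde\lambda;\ \prod_{i=1}^{j-1}T^{(i)}_{a_ia_{i-1}}(\lambda^i,\tilde\lambda^{i-1})\;Y^{\pm(j)}_{a_{j-1}}(\tilde\lambda^{j-1})\,v\Big\rangle.\tag{4}$$

*Here $\tilde\lambda^i=\lambda^i+\varepsilon_{a_i}$ for $i<j$ and $\tilde\lambda^i=\lambda^i$ for $i\ge j$. The index $a_0$ is the unique one for which $\tilde\lambda^0$ is a seed. The sum is over the indices for which all $\tilde\lambda^i$ lie in $\mathcal D$. In each term the $i$-th factor lies in $P(\tilde\lambda^{i-1},\tilde\lambda^i)$.*

**(b)** *The operator $h_j$ acts on $|\lambda;v\rangle$ by $\deg v_j+\sigma_jp/2$, and*

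$$E_{j,j+1}|\lambda;v\rangle=\sum_a\big|\hat\lambda;\,X_a^{+(j)}(\lambda^j)\,Y_a^{-(j+1)}(\hat\lambda^j)\,v\big\rangle,$$

$$E_{j+1,j}|\lambda;v\rangle=\sum_a\big|\hat\lambda;\,Y_a^{+(j+1)}(\hat\lambda^j)\,X_a^{-(j)}(\lambda^j)\,v\big\rangle.$$

*Here $\hat\lambda$ is obtained by replacing $\lambda^j$ with $\lambda^j+\varepsilon_a$, which must lie in $\mathcal D$.*

**(c)** *Patterns with different weight sequences are orthogonal. For equal weight sequences, the inner product is the product over $j$ of the numbers $\langle Q_{\lambda^j}^{-1}v_j,v_j'\rangle$, each divided by its value on the ground pattern. Here $Q_\lambda$ is the automorphism of $P(\mu,\lambda)$ given by*

$$Q_\lambda=\prod_{\alpha>0}\ \sum_{k\ge0}\frac{(-1)^kf_\alpha^ke_\alpha^k}{k!\prod_{i=1}^k(\langle\lambda+\rho,\alpha^\vee\rangle+i)}.\tag{5}$$

*The positive roots of $\mathfrak g$ are taken in a convex order, and the root vectors satisfy $[e_\alpha,f_\alpha]=\alpha^\vee$.*

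**Example.** Take $p=3$, $\tau$ empty, and modes 1 and 2 bosonic. Applied to the ground pattern $|0\rangle$, formula (4) gives

$$c_2^+c_1^+|0\rangle=2\,|\lambda^1=\tfrac32;\,x_{11}x_{23}\rangle-\tfrac13\,|\lambda^1=\tfrac12;\,x_{12}x_{22}\rangle .$$

By (c), the two patterns have squared norms $2$ and $9$. The vector therefore has squared norm $9=p^2$, as (1) requires.

### 2.4 Classification

Let $J$ be a finite set of modes and $\kappa$ a partition. Run through $J$ in the order $\prec$. Each bosonic mode removes the first remaining row of the diagram of $\kappa$, and each fermionic mode removes the first remaining column. If nothing is left at the end, the numbers $(n_j)_{j\in J}$ of removed boxes form the *peeling* of $\kappa$.

**Theorem 2.** *Let $\prec$ be any total order on the modes. A unitary $\prec$-lowest weight module with lowest weight $(\eta_j)$ exists if and only if there is an integer $p\ge0$ with the following property: for every $N$, the sequence $(\eta_j-\sigma_jp/2)_{j\le N}$ is the peeling of a partition $\kappa^N$ with at most $p/2$ rows.*

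*For $p=0$ the module is trivial. For $p\ge1$, the sequence $\tau=(\kappa^N)$ is a tail, the module is $V(p,\tau)$, and its lowest weight vector is the ground pattern.*

For the natural order $1\prec2\prec\cdots$, every such peeling ends by the $r$-th bosonic mode, so $\kappa^N$ stabilizes. Conversely, any $\kappa$ with at most $r$ rows occurs: let $\kappa^N$ consist of the boxes removed by the first $N$ modes. So for this order the unitary lowest weight modules correspond bijectively to the pairs $(p,\kappa)$ where $\kappa$ has at most $p/2$ rows. The modules of [SV19] are those with $\kappa=\varnothing$ and $p\ge1$.

Other orders allow infinite diagrams. For instance, if all fermionic modes precede all bosonic ones, one may take $p=2$ and a single row with one box for each fermionic mode.

## 3. Tensoring with one mode

Let $U_\mu$ be the irreducible $\mathfrak g$-module of highest weight $\mu$. Let $H$ be a direct sum of modules $U_\mu$ with $\mu\in\mathcal D$. Write $H^+$ for its space of highest vectors, and $\pi:H\to H^+$ for the projection along $\mathfrak n^-H$. Put

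$$\operatorname{lead}=\pi\otimes1:H\otimes\mathcal F\to H^+\otimes\mathcal F.$$

We use the following classical result.

**Lemma 3** [PRV]. *The map $\operatorname{lead}$ identifies $(U_\mu\otimes\mathcal F)^+_\lambda$ with the space of $v\in\mathcal F$ of weight $\lambda-\mu$ such that $e_\alpha^{\langle\mu,\alpha^\vee\rangle+1}v=0$ for all simple roots $\alpha$.*

**Lemma 4.** *The set $\mathcal B(\mu,\lambda)$ is a basis of this space.*

*Proof.* Up to scalars, the simple root vectors are $L_{i,i+1}$ for $i<r$, together with $L_{r,r+1}$ for odd $p\geq3$, or $L_{r-1,r'}$ for even $p\ge4$.

*Bosonic case.* Without the upper bounds, the polynomials (2) form a basis of the weight space of weight $\delta$. Each $e_\alpha$ is a locally nilpotent derivation of a domain. Hence $\deg_\alpha f=\max\{k:e_\alpha^kf\ne0\}$ is additive on products.

The table lists the nonzero degrees among the $s_i$ and, for odd $p$, $x_{r+1}$. It also lists the degree of $x^\delta$.

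| $e_\alpha$ | nonzero degrees | $\deg_\alpha x^\delta$ |
|---|---|---|
| $L_{i,i+1}$, $i<r$ | $\deg_\alpha s_i=1$ | $\delta_i^-+\delta_{i+1}^+$ |
| $L_{r,r+1}$, $p$ odd | $\deg_\alpha x_{r+1}=1$, $\deg_\alpha s_r=2$ | $2\delta_r^-$ |
| $L_{r-1,r'}$, $p$ even | $\deg_\alpha s_{r-1}=1$ | $\delta_{r-1}^-+\delta_r^-$ |

In a linear combination of distinct polynomials (2), the terms of a given $\deg_\alpha$ add up to one fixed such polynomial times a nonzero element of $\ker e_\alpha$. So the degree of the combination is the largest degree of its terms. The conditions of Lemma 3 can therefore be imposed term by term. For the three rows they read

$$k_i\le\min(\mu_i,\lambda_i)-\max(\mu_{i+1},\lambda_{i+1}),$$

$$\iota+2k_r\le2\min(\mu_r,\lambda_r),$$

$$k_{r-1}\le\min(\mu_{r-1},\lambda_{r-1})+\min(\mu_r,\lambda_r).$$

Since $2\min(\mu_r,\lambda_r)$ is odd, these are exactly the bounds in (2).

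*Fermionic case.* The weight space vanishes unless all $|\delta_i|\le1$. Otherwise it is spanned by the products of $x^\delta x_{r+1}^\iota$ with squarefree monomials in the $t_i$ for which $\delta_i=0$.

Every weight of $\mathcal F$ takes a value at most $2$ on $\alpha^\vee$. The weight of $e_\alpha^{\langle\mu,\alpha^\vee\rangle+1}v$ takes the value $\langle\mu+\lambda,\alpha^\vee\rangle+2$. So the condition for $\alpha$ is void unless $\langle\mu,\alpha^\vee\rangle=\langle\lambda,\alpha^\vee\rangle=0$. This excludes the short root, and leaves $\alpha=\varepsilon_i\mp\varepsilon_{i+1}$ with $\mu_i=\pm\mu_{i+1}$ and $\delta_i=\pm\delta_{i+1}$.

If $\delta_i\ne0$, then $\delta+\alpha$ has a coordinate $\pm2$, so the condition is again void. If $\delta_i=0$, then $e_\alpha$ kills $1$, $t_i+t_{i+1}$ and $t_it_{i+1}$, but not $t_i$. The condition then says that $v$ is symmetric in $t_i$ and $t_{i+1}$.

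The blocks are intervals, by dominance of $\mu$ and $\lambda$. So the conditions together say that $v$ is symmetric in each block, which gives (3). ∎

Thus $\operatorname{lead}$ is an isomorphism

$$(H\otimes\mathcal F)^+_\lambda\ \cong\ \bigoplus_\mu H_\mu^+\otimes P(\mu,\lambda).\tag{6}$$

Write $w*v$ for the preimage of $w\otimes v$. It lies in $U(\mathfrak g)w\otimes\mathcal F$.

A *vector operator* on $H$ is a family $y_1,\dots,y_p$ with $[F_{ab},y_c]=\delta_{bc}y_a-\delta_{a'c}y_{b'}$. Both components of $(\psi_c)$ satisfy this relation. Put $\bar y_a=\pi y_a|_{H^+}$. This map vanishes on $H^+_\mu$ unless $\mu+\varepsilon_a\in\mathcal D$.

**Lemma 5.** *Let $y$ be a vector operator on $H$, let $w\in H_\mu^+$, and let $v\in P(\mu,\lambda)$. If $\lambda+\varepsilon_a\in\mathcal D$, then*

$$\overline{(y\otimes1)}_a(w*v)=\sum_b(\bar y_bw)*T_{ab}(\lambda,\mu+\varepsilon_b)v,\tag{7}$$

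$$\overline{(1\otimes\psi)}_a(w*v)=w*\big(X_a^+(\lambda)v,\,-\sigma X_a^-(\lambda)v\big).\tag{8}$$

*Moreover,*

$$\Big(\sum_cy_c\otimes\psi_c^*\Big)(w*v)=\sum_b(\bar y_bw)*\begin{pmatrix}Y_b^-(\mu+\varepsilon_b)v\\Y_b^+(\mu+\varepsilon_b)v\end{pmatrix}.\tag{9}$$

*The sums are over $b$ with $\mu+\varepsilon_b\in\mathcal D$. Each polynomial on the right lies in the space $P$ prescribed by (6).*

*Proof.* **Step 1: recursions.** Descending induction on $c$ gives

$$\sum_{c\le d\le a}A_{ad}\psi_d=\psi_aM_{a-1}(\xi_{a-1})\cdots M_c(\xi_c),\qquad\sum_{c\le d\le b}\psi_d^*B_{db}=M_c(\zeta_c)\cdots M_{b-1}(\zeta_{b-1})\psi_b^*.\tag{10}$$

Since $L_{cd}=\psi_c\psi_d^*$ for $c\ne d$, it follows that

$$\xi_cA_{ac}=\sum_{c<d\le a}A_{ad}L_{dc},\qquad\zeta_cB_{cb}=\sum_{c<d\le b}L_{cd}B_{db}.\tag{11}$$

**Step 2: a Casimir identity.** The element $\Omega=\frac14\sum F_{ab}F_{ba}$ acts on $U_\lambda$ by $\omega(\lambda)=\frac12(\lambda,\lambda+2\rho)$. The definition of a vector operator gives

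$$[\Omega,y_c]=\sum_dF_{cd}y_d-\tfrac{p-1}2y_c,\qquad[F_{cd},y_d]=(1-\delta_{dc'})y_c.$$

Hence

$$[\Omega,y_c]=\sum_{d<c}F_{cd}y_d+(F_{cc}+m_c)y_c+\sum_{d>c}y_dF_{cd},\tag{12}$$

where $m_c=\#\{d>c:d\ne c'\}-\frac{p-1}2=(\rho,\varepsilon_c)-\frac12|\varepsilon_c|^2$. Note that

$$\ell_c(\lambda)=\omega(\lambda+\varepsilon_c)-\omega(\lambda)=(\lambda+\varepsilon_c,\varepsilon_c)+m_c,\qquad\ell_{c'}(\nu)=-(\nu,\varepsilon_c)-m_c.\tag{13}$$

**Step 3: projecting onto highest vectors.** Define $\hat A_{ac}\in U(\mathfrak n^-)$ by $\hat A_{aa}=1$ and the first recursion in (11), with $F$ in place of $L$. Let $z$ be a vector operator on $H\otimes\mathcal F$, and put $u=w*v$. We claim that

$$\bar z_au=\sum_{c\le a}\hat A_{ac}z_cu.\tag{14}$$

By (12) and (13),

$$\Omega z_cu=\omega(\lambda+\varepsilon_c)z_cu+\sum_{d<c}F_{cd}z_du.$$

The recursion then shows that $\Omega$ acts on the right side of (14) by $\omega(\lambda+\varepsilon_a)$. That vector has the dominant weight $\lambda+\varepsilon_a$. Since $\omega$ is strictly increasing for the dominance order on dominant weights, it is a highest vector. It is also congruent to $z_au$ modulo $\mathfrak n^-(H\otimes\mathcal F)$. This proves (14).

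**Step 4: leading terms.** We claim that

$$\operatorname{lead}\big((y_c\otimes1)u\big)=\sum_{b\ge c}\bar y_bw\otimes B_{cb}v,\tag{15}$$

where $B_{cb}$ is evaluated at $\nu=\mu+\varepsilon_b\in\mathcal D$.

The space $\sum_c y_cU(\mathfrak g)w$ is a quotient of $\mathbb C^p\otimes U_\mu$, so only highest weights $\nu$ of this form occur. Fix one, and let $u_c$ be the component of the left side of (15) in $H_\nu^+\otimes\mathcal F$.

For $c>b$, the weight $\nu-\varepsilon_c$ is lexicographically larger than $\mu$, so $u_c=0$. For $c=b$ it equals $\mu$, so $u_b=\bar y_bw\otimes v$.

Now apply (12), acting in the first tensor factor, to $u$, and then apply $\operatorname{lead}$. The first sum disappears. In the last sum $(F_{cd}\otimes1)u=-(1\otimes L_{cd})u$, because $u$ is a highest vector. We obtain

$$\big(\omega(\nu)-\omega(\mu)-(\nu,\varepsilon_c)-m_c\big)u_c=-\sum_{d>c}(1\otimes L_{cd})u_d.$$

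By (13) the coefficient on the left is $-\zeta_c$. This is the second recursion in (11), so (15) follows.

**Step 5: conclusion.** For $f\in\mathfrak n^-$ we have

$$\operatorname{lead}\circ(f\otimes1+1\otimes f)=(1\otimes f)\circ\operatorname{lead}.$$

Applying $\operatorname{lead}$ to (14) therefore replaces $\hat A_{ac}$ by $1\otimes A_{ac}$. Taking $z=y\otimes1$ and using (15) gives (7). Taking $z=1\otimes\psi$ and using (10) gives (8). The operator in (9) commutes with $\mathfrak g$, so (9) follows from (15) and (10).

By (6), the polynomials in (8) lie in the stated spaces. So do those in (7) and (9) whenever $\bar y_bw\neq0$. These polynomials do not depend on $H$ or $y$, so one example with all $\bar y_bw\ne0$ suffices.

Take $H=U_\mu\oplus(\mathbb C^p\otimes U_\mu)$, with $w$ the highest vector of the first summand. Let $y_b$ be tensoring with the $b$-th basis vector on the first summand, and zero on the second. The vectors $y_bw$ generate the second summand over $U(\mathfrak n^-)$, so the $\bar y_bw$ span its highest vectors. Since $\mu_r\ne0$, the Pieri rule says that every $\mu+\varepsilon_b\in\mathcal D$ is a highest weight there. Hence all these $\bar y_bw$ are nonzero. ∎

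The next lemma is a form of the relation between extremal projectors and dynamical twists [Kh].

**Lemma 6.** *Let $H$ have an inner product with $F_{ab}^\dagger=F_{ba}$. The summands in (6) are orthogonal, $Q_\lambda$ is an automorphism of $P(\mu,\lambda)$, and*

$$\langle w*v,w'*v'\rangle=\langle w,w'\rangle\langle Q_\lambda^{-1}v,v'\rangle.$$

*Proof.* The first claim holds because the isotypic components of $H$ are orthogonal.

By the extremal projector theorem [AST], the expression (5) acts on $(H\otimes\mathcal F)_\lambda$ as the orthogonal projection $\pi$ onto highest vectors. Number the roots $\alpha_1,\alpha_2,\dots$ in the order in which their factors are applied. Put

$$\mathfrak n_k=\operatorname{span}(f_{\alpha_1},\dots,f_{\alpha_k}),\qquad W_k=\mathfrak n_kU(\mathfrak n_k)w.$$

By convexity, $\mathfrak n_k$ and the $e_{\alpha_i}$ with $i>k$ span the nilradical of a Borel subalgebra. By the PBW theorem, $W_k$ is stable under this nilradical, and in particular under $e_{\alpha_{k+1}}$.

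By induction on $k$, modulo $W_k\otimes\mathcal F$ the first $k$ factors act on $w\otimes v$ through the second tensor factor alone. Hence $\pi(w\otimes v)=w*Q_\lambda v$. In particular $Q_\lambda v\in P(\mu,\lambda)$, and

$$\langle w*Q_\lambda v,w'*v'\rangle=\langle w\otimes v,w'*v'\rangle=\langle w,w'\rangle\langle v,v'\rangle.$$

Taking $w'=w\neq0$ and $v'=v$ shows that $Q_\lambda$ is injective on $P(\mu,\lambda)$. It preserves the finite-dimensional graded pieces, so it is bijective. ∎

## 4. Proof of Theorem 1

### Green's ansatz

Let $S$ be an irreducible module for the Clifford algebra $\{\gamma_a,\gamma_b\}=2\delta_{ab'}$, with $\gamma_a^\dagger=\gamma_{a'}$. Let $F_{ab}$ act by $\frac14[\gamma_a,\gamma_{b'}]$. Then $\gamma$ is a vector operator.

The space $S^+$ has an orthonormal basis $w_{\lambda^0}$ indexed by the seeds. We may arrange that

$$\bar\gamma_aw_{\lambda^0}=\delta_{aa_0}\,g_p\,w_{\lambda^0+\varepsilon_{a_0}}.\tag{16}$$

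For odd $p$, choose $S$ with $\gamma_{r+1}w_\varpi=w_\varpi$. For even $p$, put $w_{\varpi-\varepsilon_r}=\gamma_{r'}w_\varpi/\sqrt2$.

Let $H_N=S\otimes\mathcal F_1\otimes\cdots\otimes\mathcal F_N$, with the variables of different modes supercommuting. Let $\Pi_N$ be the parity operator counting fermionic variables, and put $\Gamma_a=\gamma_a\otimes\Pi_N$. Green's ansatz in covariant form (see [Pa, Sa]) is

$$c_j^+=\sum_ax_{ja}\Gamma_{a'},\qquad c_j^-=\sum_a\Gamma_a\partial_{ja}.$$

These operators are mutually adjoint and commute with $\mathfrak g$. They satisfy

$$[\![c_j^+,c_k^-]\!]=2\sum_ax_{ja}\partial_{ka}+\sigma_jp\,\delta_{jk},\qquad[\![c_j^+,c_k^+]\!]=2\sigma_k\sum_ax_{ja}x_{ka'}.\tag{17}$$

Relations (1) follow from (17), its adjoint, and the canonical relations between $x$ and $\partial$. So $V_N(\lambda)=(H_N)_\lambda^+$ is a unitary $\mathfrak B_N$-module.

The next lemma is an instance of Howe duality. We include a proof that covers both parities of $p$.

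**Lemma 7.** *Every nonzero $V_N(\lambda)$ is irreducible.*

*Proof.* Let $\mathcal A$ be the abstract Weyl–Clifford algebra on the $\Gamma_a$, $x_{ja}$ and $\partial_{ja}$ with $j\le N$. The group $O(p)$ acts on $\mathcal A$ by automorphisms.

By the first fundamental theorem for commuting and anticommuting vectors [Ho], the invariants of the associated graded algebra are generated by the quadratic contractions. By (17), $\mathcal A^{O(p)}$ is therefore generated by the $c_j^\pm$.

Let $\Gamma_*$ be the product of an orthonormal basis of $\operatorname{span}(\Gamma_a)$. It is invertible and transforms by the determinant, so

$$\mathcal A^{SO(p)}=\mathcal A^{O(p)}\oplus\mathcal A^{O(p)}\Gamma_*.$$

Let $u\ne0$ be a joint eigenvector of the $h_j$ in $V_N(\lambda)$. We claim that $\Gamma_*u\in\mathbb Cu$. For odd $p$, $\Gamma_*$ acts as a multiple of $\Pi_N$. For even $p$, it is scalar on each half-spin module. The half-spin modules are distinguished by the coordinate sums of their weights modulo 2, and the weight of each variable has coordinate sum $\pm1$. So $\lambda$ and $\deg u$ determine the half-spin module that occurs in $u$. This proves the claim.

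Let $u'\in V_N(\lambda)$. The image of $\mathcal A$ contains $\operatorname{End}S$ and all polynomial differential operators. So some element of $\mathcal A$ agrees, on the finite-dimensional space $U(\mathfrak g)u$, with the $\mathfrak g$-map sending $u$ to $u'$. Averaging over $\operatorname{Spin}(p)$, we may take this element in $\mathcal A^{SO(p)}$. Hence $u'\in U(\mathfrak B_N)u$.

Every nonzero submodule contains such an eigenvector $u$, so the lemma follows. ∎

### Finite rank

Iterating (6) shows that $V_N(\lambda)$ has the basis

$$(\cdots((w_{\lambda^0}*v_1)*v_2)\cdots)*v_N,\qquad v_j\in\mathcal B(\lambda^{j-1},\lambda^j),\quad\lambda^N=\lambda.\tag{18}$$

To compute the action, write

$$c_j^+=\Big(\sum_a\gamma_a\otimes x_{ja'}\Big)\Pi_N,\qquad c_j^-=\sigma_j\Big(\sum_a\gamma_a\otimes\partial_{ja}\Big)\Pi_N.$$

Starting from (16), apply (7) in modes $1,\dots,j-1$ and (9) in mode $j$. Later factors are unchanged, because an operator $O$ commuting with $\mathfrak g$ satisfies $(O\otimes1)(w*v)=(Ow)*v$. The signs from supercommuting different modes depend only on the degrees in the individual modes. The map $\operatorname{lead}$ preserves these degrees, so the signs agree on both sides.

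This gives (4), with the eigenvalue of $\Pi_N$ in place of $\Pi(v)$.

By (17), $h_j$ acts as stated in (b), and

$$E_{j,j+1}=\sum_ax_{ja}\partial_{j+1,a},\qquad E_{j+1,j}=\sum_ax_{j+1,a'}\partial_{ja'}.$$

Applying (8) in mode $j$ and (9) in mode $j+1$ gives the remaining formulas in (b). Lemma 6 gives the inner product.

We have thus proved the finite rank version of the theorem for every oscillator module $V_N(\lambda)$ of $\mathfrak{osp}(2m+1|2n)$.

### The limit

Let $V^{(N)}\subset V(p,\tau)$ be spanned by the patterns whose entries $\lambda^N,v_{N+1},\lambda^{N+1},\dots$ are those of the ground pattern. By (18), we can identify $V^{(N)}$ with $V_N(\kappa^N+\varpi)$.

On this space $\Pi(v)$ and $\Pi_N$ differ by a constant sign. Changing the sign of all $c_j^\pm$ is conjugation by $(-1)^{\text{total degree}}$, and it fixes the $E_{jk}$. So the operators (4) with $j\le N$ make $V^{(N)}$ a $\mathfrak B_N$-module isomorphic to $V_N(\kappa^N+\varpi)$. The form in (c) restricts to a positive multiple of its inner product.

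Any finite set of vectors and generators lies in $V^{(N)}$ and $\mathfrak B_N$ for some $N$. So the relations, unitarity and (b) hold on $V(p,\tau)$. A nonzero submodule meets $V^{(N)}$ nontrivially for all large $N$, and then contains it by Lemma 7. Thus $V(p,\tau)$ is irreducible. ∎

## 5. Proof of Theorem 2

For a finite set $J$ of modes, let $\mathfrak{gl}_J$ be the general linear superalgebra with off-diagonal matrix units $E_{jk}$ and diagonal units $n_j=h_j-\sigma_jp/2$. This shift preserves the commutation relations. We use two standard facts [CW, §§2.4, 3.2, 5.2].

**(G1)** The finite-dimensional irreducible $\mathfrak{gl}_J$-modules with all weights in $\mathbb Z_{\ge0}^J$ are the covariant modules $W_J(\kappa)$, where $\kappa$ runs over the partitions that have a peeling. They are pairwise non-isomorphic. For any order on $J$, the highest weight of $W_J(\kappa)$ is the peeling of $\kappa$ in that order.

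**(G2)** As a $\mathfrak{gl}_r\times\mathfrak{gl}_J$-module, $\mathbb C[x_{ja}:j\in J,\ a\le r]$ is the multiplicity-free sum of the modules $L_r(\kappa)\otimes W_J(\kappa)$, over those $\kappa$ with at most $r$ rows. Here $L_r(\kappa)$ is the irreducible $\mathfrak{gl}_r$-module of highest weight $\kappa$.

In a unitary $\mathfrak B$-module, if $u$ has $h$-weight $\theta$ and $E_{jk}u=0$ with $j\ne k$, then

$$\|E_{kj}u\|^2=(\theta_j-\sigma_j\sigma_k\theta_k)\|u\|^2.\tag{19}$$

Call $u$ a *vacuum vector* if all $c_j^-$ kill it. The $E_{jk}$ preserve the space of vacuum vectors.

**Lemma 8.** *Let $u\neq0$ be a vacuum vector in a unitary module. Suppose $u$ is a highest vector for the $\mathfrak{gl}_{t+1}$ of $t+1$ bosonic modes, with $h$-weight $\theta_1\ge\dots\ge\theta_t>\theta_{t+1}$. Then $t\le\theta_{t+1}$.*

*Proof.* By unitarity, $W=U(\mathfrak{gl}_{t+1})u$ is finite-dimensional and irreducible. For $w,w'\in W$ and $i,k$ among the chosen modes,

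$$\langle c_i^+w,c_k^+w'\rangle=2\langle w,E_{ki}w'\rangle.$$

So $\sum e_{ik}\otimes E_{ki}$ is positive semidefinite on $\mathbb C^{t+1}\otimes W$. Since $\theta_t>\theta_{t+1}$, this tensor product has a component of highest weight $(\theta_1,\dots,\theta_t,\theta_{t+1}+1)$. Comparing quadratic Casimir eigenvalues shows that the operator acts there by $\theta_{t+1}-t$. ∎

### Necessity

Let $v$ be a $\prec$-lowest vector of weight $\eta$ in a unitary module.

**Step 1: definition of $p$.** For bosonic $b$ we have $2\eta_b\|v\|^2=\|c_b^+v\|^2\ge0$. For bosonic $b\prec b'$, unitarity for $\mathfrak{su}(2)$ gives $\eta_b-\eta_{b'}\in\mathbb Z_{\ge0}$. So the bosonic $\eta_b$ attain a minimum, which we call $p/2\geq0$.

By Lemma 8, at most $p/2$ bosonic modes have a larger weight. Hence the set $Z$ of bosonic modes with $\eta_b=p/2$ is infinite.

**Step 2: $E_{jb}v=0$ for all $b\in Z$ and $j\ne b$.** A bosonic $j\notin Z$ precedes $b$, so the claim holds for it. For $j\in Z$ it follows from the lowest weight condition or from (19).

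Let $j$ be fermionic, and suppose that $u=E_{jb}v\ne0$. Then $u$ is a vacuum vector, with weight $p/2-1$ at $b$ and weight $p/2$ on $Z\setminus\{b\}$. For distinct $b',b''\in Z$ with $b'\ne b$, the element $E_{b'b''}$ commutes with $E_{jb}$ and therefore kills $u$. Applying Lemma 8 with $b$ placed last gives $t\le p/2-1$ for every $t$, a contradiction.

**Step 3: integrality.** Let $u\neq0$ be obtained from $v$ by a product of elements $E_{kl}$. Let $b\in Z$ be a mode that does not occur in this product. By Step 2 and the commutation relations, $n_bu=0$ and $E_{jb}u=0$ for all $j\ne b$. So (19) gives

$$\|E_{bj}u\|^2=n_j(u)\|u\|^2,$$

where $n_j(u)$ is the eigenvalue of $n_j$ on $u$. Thus $n_j(u)\ge0$. If $n_j(u)>0$, then $E_{bj}u$ is another nonzero vector of the same kind, with eigenvalue $n_j(u)-1$. Hence $n_j(u)\in\mathbb Z_{\ge0}$.

For fermionic $j$, the operators $c_j^\pm$ generate a unitary action of $\mathfrak{su}(2)$ with lowest vector $v$, so $2\eta_j\in\mathbb Z$. Therefore $p=2n_j(v)-2\eta_j$ is an integer.

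**Step 4: the partitions.** Fix $N$ and put $d=\sum_{j\le N}n_j(v)$. Let $J$ consist of $1,\dots,N$ and $d+1$ further modes from $Z$.

The module $U(\mathfrak{gl}_J)v$ is a unitary highest weight module, so it is irreducible. Its weights lie in $\mathbb Z_{\ge0}^J$ and have sum $d$, so it is finite-dimensional. By (G1) it is some $W_J(\kappa)$ with $|\kappa|=d$. The added modes remove no boxes, so $(n_j(v))_{j\le N}$ is itself the peeling of $\kappa$.

Suppose $\kappa$ has $t\ge1$ rows. Then $t\le d$, so we can reorder $J$ with $t+1$ bosonic modes first. The highest vector for this order is a vacuum vector. Its $h$-weight on those modes is

$$(\kappa_1+\tfrac p2,\dots,\kappa_t+\tfrac p2,\tfrac p2).$$

Lemma 8 gives $t\le p/2$, as required.

### Sufficiency

For $p=0$ the weight is zero and the module is trivial. Let $p\ge1$, and let the $\kappa^N$ be as in the theorem. Put

$$K_N=w_\varpi\otimes\mathbb C[x_{ja}:j\le N,\ a\le r]\subset H_N.$$

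This is the span of the homogeneous $\mathfrak g$-weight vectors whose weight has coordinate sum equal to $r/2$ plus their degree. So $\pi$ preserves $K_N$.

By (G1) and (G2), $K_N$ contains a joint highest vector $\phi_N$ for $\mathfrak{gl}_r$ and $(\mathfrak{gl}_{\{1,\dots,N\}},\prec)$ with $h$-weight $(\eta_j)_{j\le N}$. It is unique up to a scalar, and its $\mathfrak g$-weight is $\kappa^N+\varpi$.

The simple root vector of $\mathfrak g$ outside $\mathfrak{gl}_r$, if there is one, kills $K_N$. So $\phi_N\in V_N(\kappa^N+\varpi)$. Every $c_j^-$ also kills $K_N$, since $\gamma_aw_\varpi=0$ for $a\le r$. Thus $\phi_N$ is a $\prec$-lowest vector for $\mathfrak B_N$.

Now expand in the variables of mode $N+1$:

$$\operatorname{lead}(\phi_{N+1})=\sum_{\delta\in\mathbb Z_{\ge0}^r}u_\delta\otimes x^\delta.$$

Each $u_\delta$ lies in $K_N\cap H_N^+$. The map $\pi$ commutes with the $E_{jk}$ for $j,k\le N$. So each nonzero $u_\delta$ is a joint highest vector of $h$-weight $(\eta_j)_{j\le N}$, and hence a multiple of $\phi_N$. Comparing $\mathfrak g$-weights, only $\delta=\kappa^{N+1}-\kappa^N$ occurs. Therefore

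$$\phi_{N+1}\in\mathbb C^\times\,\big(\phi_N*x^{\kappa^{N+1}-\kappa^N}\big).$$

In particular $\delta\geq0$, and $x^\delta$ is a nonzero element of $P(\kappa^N+\varpi,\kappa^{N+1}+\varpi)$. By (2) and (3), this says that $\kappa^{N+1}/\kappa^N$ is a horizontal strip in the bosonic case and a vertical strip in the fermionic case. So $\tau=(\kappa^N)$ is a tail.

By induction, $\phi_N$ is proportional to the truncated ground pattern for every $N$. The ground pattern is therefore a $\prec$-lowest vector of weight $\eta$ in the irreducible unitary module $V(p,\tau)$. A unitary lowest weight module is determined by its lowest weight, so the proof is complete. ∎
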